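\documentclass[aip]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Convergence for all times of integrable discretizations of a
multi-component short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Maruno and Ohta constructed an integrable semi-discretization of the
multi-component short pulse equation and computed its continuous limit
formally. We determine the behaviour of the discretization error on the whole
time interval $[0,\infty)$, in the focusing case, for any number of components
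and for finite-energy data of any size that satisfy a spectral nondegeneracy
condition. If the data carry no solitons, the scheme converges uniformly in
space and time. Otherwise the error is, up to a uniformly vanishing remainder,
an explicit drift of the soliton phases. This gives a necessary and sufficient
condition on the time horizon of convergence. We then prove that a vanishing
correction of the initial lattice data removes the drift and restores uniform
convergence for all times. The same results hold for a fully discrete
integrable scheme, with no relation between the two step sizes.
\end{abstract}

\keywords{multi-component short pulse equation; integrable discretization;
self-adaptive moving mesh; uniform-in-time convergence}

\maketitle

\section{Introduction}

An optical pulse only a few cycles long has no slowly varying envelope. For
such pulses Sch\"afer and Wayne \cite{SW} derived the short pulse (SP) equation
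$u_{xt}=u+\frac16(u^3)_{xx}$. It is integrable, and a hodograph transformation
relates it to the sine-Gordon equation \cite{Sakovich}. Polarization effects
lead to coupled versions \cite{DMH,Matsuno,Feng}, among them Matsuno's
multi-component short pulse (MCSP) equation
\begin{equation}\label{MCSP}
u_{i,xt}=u_i+\frac12\Big(\Big(\sum_{j<k}c_{jk}u_ju_k\Big)u_{i,x}\Big)_x,
\qquad i=1,\dots,n .
\end{equation}

Integrable discretizations of SP type equations serve as self-adaptive moving
mesh schemes \cite{FMO10,FMO14}. Feng, Maruno and Ohta \cite{FMO} found a
semi-discretization of (\ref{MCSP}), gave its pfaffian $N$-soliton solutions,
and showed formally that it tends to (\ref{MCSP}) as the lattice parameter $a$
tends to zero. Further exact solutions in the complex case appear in
\cite{FLZ}. Recently Hori, Tanaka, Maruno, Ohta and Feng \cite{Hori} obtained
an integrable full discretization and assessed its accuracy by comparing
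simulations with exact solutions.

A main reason for preserving integrability is the hope that the scheme stays
faithful for very long times. We know of no convergence theorem on an unbounded
time interval for any of these schemes. For other integrable discretizations,
convergence has been proved on compact domains or bounded time intervals
\cite{BMS,KOVW}. Carles and Su \cite{CS} obtained uniform-in-time error
estimates for a splitting method for defocusing Schr\"odinger equations whose
solutions scatter. A linear drift of the parameters is known to be the leading
error of conservative integrators near a single soliton \cite{DS}.

Here we treat the focusing MCSP equation on the entire time half-line. The data
have finite energy and arbitrary size, and loops and cusps are allowed. Under
the spectral condition (S) of Section~\ref{sec:all} we prove the following.
\begin{itemize}
\item If the data carry no solitons, the semi-discretization of \cite{FMO}
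converges uniformly in space and time. In general the error equals an explicit
sum of soliton phase errors, up to a remainder that tends to zero uniformly
(Theorem~\ref{th:error}).
\item Convergence is uniform up to time $S_a$ if and only if
$S_a\eta_j^a\to0$ for certain explicit numbers $\eta^a_j$, one for each soliton
(Theorem~\ref{th:horizon}).
\item The initial lattice data can always be chosen so that all $\eta_j^a$
vanish. Convergence is then uniform for all times, solitons included
(Theorem~\ref{th:tuning}).
\item All this remains true when time is discretized as well
(Theorem~\ref{th:full}).
\end{itemize}

The proof needs long-time asymptotics that are uniform in the mesh. The
asymptotic results for the continuous complex and coupled complex SP equations
\cite{LTY,LW} use steepest descent and require more regular and more localized
data. We instead pass to weak limits of Jost solutions as $a\to0$ and time tends
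to infinity simultaneously. The idea that limit points of a flow are
reflectionless comes from Remling and Kotani \cite{Remling,Kotani}. The $L^2$
theory of Jost solutions follows the pattern of nonlinear Fourier analysis
\cite{TT,ABOT}, and the factor $h$ below plays the role of the conjugating
function of Deift and Zhou \cite{DZ}.

Section~\ref{sec:review} recalls the equations and their Lax pair.
Sections~\ref{sec:bounded} and \ref{sec:jost} prepare the Cauchy problem and
the Jost solutions. The main theorems are proved in Section~\ref{sec:all} and
extended to discrete time in Section~\ref{sec:full}. Section~\ref{sec:two}
illustrates them for two components, and Section~\ref{sec:end} discusses their
scope.

\section{Review of the semi-discrete equation and its Lax pair}\label{sec:review}

By the focusing case we mean a real reduction of (\ref{MCSP}) on which the
quadratic form is positive definite. After a linear change of variables,
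$u\in\R^n$ with $n\ge2$, and the form is $|u|^2$. The complex and coupled
complex SP equations are the cases $n=2$ and $n=4$. In hodograph variables
$(y,s)$, with $t=s$, Eq.~(\ref{MCSP}) reads
\begin{equation}\label{cont}
u_{ys}=x_yu,\qquad x_s=-\tfrac12|u|^2 .
\end{equation}
The semi-discrete equation of \cite{FMO} is
\begin{equation}\label{semi}
\frac{d}{ds}(u_{k+1}-u_k)=\frac{\delta_k}{2}(u_{k+1}+u_k),\qquad
\frac{d\delta_k}{ds}=-\frac12\big(|u_{k+1}|^2-|u_k|^2\big),
\end{equation}
where $\delta_k=x_{k+1}-x_k$. It preserves $\delta_k^2+|u_{k+1}-u_k|^2$, which
equals $4a^2$ for the solitons of \cite{FMO}.

We regard both equations as motions of curves. Let $\e=(1,0)\in\R\times\R^n$. A
\emph{state} is a Lipschitz curve $r=(x,u):\R\to\R^{1+n}$ whose tangent
$\tau=r_y$ has unit length, with $u\in L^2$ and $\tau-\e\in L^2$. We put
\[
\varrho=1-x_y=\tfrac12|\tau-\e|^2,\qquad E=\int_\R\varrho\,dy,
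\]
call $E$ the energy, and normalize $x(y)=y+\int_y^\infty\varrho$. States form a
space $\mathcal X_0$ with the distance $\|u-\tilde u\|_2+\|\tau-\tilde\tau\|_2$.
It contains the graph of every $H^1$ function, parametrized by arclength.

For $a>0$, let $\mathcal X_a$ consist of the states that are affine on each cell
$[2ak,2a(k+1)]$. The points $2ak$ are called nodes, and $r_k=r(2ak)$. For $a=0$
every point is a node. Eqs.~(\ref{cont}) and (\ref{semi}) both take the form
\begin{equation}\label{ode}
\tau_s=\Omega(\bar u)\tau,\qquad \Omega(v)(w_0,w')=(-v\cdot w',\,w_0v),
\end{equation}
where $\bar u$ is the cell average of $u$ if $a>0$, and $\bar u=u$ if $a=0$. A
\emph{solution} is a family $r(\cdot,s)\in\mathcal X_a$, $s\ge0$, such that $u$
is continuous in $(y,s)$, $\|u(s)\|_2+E(s)$ is locally bounded, and (\ref{ode})
holds for almost every $y$.

Every state is a limit of lattice states. Indeed, define its \emph{nodal sample}
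by $u^a_k=u(2ak)$ and $\delta_k=\pm(4a^2-|u^a_{k+1}-u^a_k|^2)^{1/2}$, with the
sign of $x(2ak+2a)-x(2ak)$. If $\bar\tau$ is the cell average of $\tau$, then
$|\tau^a-\bar\tau|^2\le1-|\bar\tau|^2$ and
$\int(1-|\bar\tau|^2)=\|\tau-\bar\tau\|_2^2\to0$. Also $u^a\to u$ in $L^2$,
because $u\in H^1$.

The Lax pair for two components \cite{FMO14} extends to all $n$ by the usual
Clifford algebra device \cite{TUW,DMH}. Fix a linear map $\gamma$ from $\C^n$ to
$d\times d$ matrices, Hermitian on $\R^n$, with $\gamma(v)^2=v\cdot v$ (the
bilinear product). In $d\times d$ blocks, set
\[
\widehat w=\begin{pmatrix}w_0&\gamma(w')\\ \gamma(w')&-w_0\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
I_1=\begin{pmatrix}1\\0\end{pmatrix},\quad I_2=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Then $\Pi=\frac12(1+\widehat\tau)$ is an orthogonal projection, and
$J\Pi J^{-1}=1-\Pi$. For any state define $\Phi(y,y')$ by
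\begin{equation}\label{spec}
\Phi_y=\lambda\Pi(y)\Phi,\qquad\Phi(y',y')=1 .
\end{equation}
Over the $k$th cell of a lattice state this gives
$L_k=1+(e^{2a\lambda}-1)\Pi_k$. Put
\[
M_k=\mu_aI_1I_1^*+U_k,\quad
U_k=\frac12\begin{pmatrix}0&-\gamma(u_k)\\ \gamma(u_k)&0\end{pmatrix},\quad
\mu_a(\lambda)=a\coth a\lambda,\quad \mu_0(\lambda)=\frac1\lambda .
\]
We have $U_{k+1}-U_k=2a[\Pi_k,I_1I_1^*]$, and (\ref{semi}) is equivalent to
$\partial_s\widehat\tau_k=U_{k+1}\widehat\tau_k-\widehat\tau_kU_k$. Since
$\mu_a(e^{2a\lambda}-1)=2a+a(e^{2a\lambda}-1)$, these two identities give
\begin{equation}\label{lax}
\partial_sL_k=M_{k+1}L_k-L_kM_k .
\end{equation}
Thus the one spectral problem (\ref{spec}) serves all $a$, and the mesh enters
only through $\mu_a$. The parameter $p$ of \cite{FMO} is $1/\mu_a$.

\section{Convergence on bounded time intervals}\label{sec:bounded}

\begin{theorem}\label{th:bounded}
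Let $0\le a\le1$. Each state in $\mathcal X_a$ is the initial value of exactly
one solution. Its energy is constant, and $\sup_{s\ge0}\|u(s)\|_2$ is bounded in
terms of $\|u(0)\|_2$ and $E$, independently of $a$. If
$r^a(0)\in\mathcal X_a$ converge to $r(0)\in\mathcal X_0$ as $a\to0$, then
$r^a\to r$ uniformly on $\R\times[0,S]$ for every finite $S$.
\end{theorem}

\begin{proof}
Energy is conserved because $\varrho_s=u_y\cdot\bar u$ has integral zero.

\emph{Uniqueness.} Let $r,\tilde r$ have the same initial value. Put
$z=u-\tilde u$ and $\epsilon(y)=\sup_{s\le S}|\tilde\tau-\e|$, which lies in
$L^2$ by (\ref{ode}). As $\Omega$ is skew-symmetric,
\[
\tfrac12\partial_s|\tau-\tilde\tau|^2=(\tau-\tilde\tau)\cdot\Omega(\bar z)\tilde\tau
\le z_y\cdot\bar z+\epsilon|\tau-\tilde\tau||\bar z| .
\]
At a node, $\int_y^\infty z_y\cdot\bar z=-\frac12|z(y)|^2$. Let
$D(s)=\|\tau-\tilde\tau\|_2^2$, and let $D_1(s)$ be the supremum of
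$\int_0^s|z|^2ds'$ over the nodes. Integration over $(y,\infty)\times(0,s)$ gives
\[
\max(D,D_1)\le2\|\epsilon\|_2\,D_1^{1/2}\Big(\int_0^sD\Big)^{1/2}.
\]
Hence $D\le4\|\epsilon\|_2^2\int_0^sD$, and $D=0$.

\emph{Bounds.} Let $a>0$, and suppose first that $u_k=0$ and $\delta_k=2a$ for
$k\ge K$. Such states are dense in $\mathcal X_a$. Then (\ref{semi}) is solved
globally, one cell at a time from right to left, because each edge keeps its
length. With $q_k=\frac12(|u_k|^2+|u_{k+1}|^2)$, Eq.~(\ref{semi}) implies
\begin{equation}\label{law}
\frac{d}{ds}\Big(\delta_kq_k+\frac{\delta_k^3-8a^3}{6}\Big)
=\Big[\,|\partial_su_j|^2-\frac{|u_j|^4}{4}\Big]_{j=k}^{j=k+1}.
\end{equation}
The second equation of (\ref{semi}) gives $\sum_{j\ge k}(2a-\delta_j)\le E$ and
$\int_0^\infty|u_k|^2ds\le2E$.

Let $\mathcal M^2=\sup_{s\le S}2a\sum_{j\ge k}q_j$. Since $|u_y|^2\le2\varrho$,
we have $|u_j|^2\le B:=2\mathcal M\sqrt{2E}$ for $j\ge k$ and $s\le S$. Sum
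(\ref{law}) over the cells to the right of $k$, integrate in time, and use
$0\le8a^3-\delta^3\le12a^2(2a-\delta)$. This yields
\begin{equation}\label{apriori}
\mathcal M^2\le3\|u(0)\|_2^2+2a^2E+2EB .
\end{equation}
So $\mathcal M$ is bounded independently of $k$, $S$, $K$ and $a$.

\emph{Limits.} Take lattice solutions obeying these bounds, with convergent
initial states and with either $a$ fixed or $a\to0$. We have $|u_y|\le1$ and
$\|\partial_su_y\|_2\le\|u\|_2$. The inequality
$\|z\|_\infty^2\le\|z\|_2\|z_y\|_2$ then gives
$\|u(s)-u(s')\|_\infty^2\le C|s-s'|$. Along a subsequence, $u$ converges locally
uniformly. By the linear equation (\ref{ode}), $\tau$ converges in
$L^2_{\rm loc}$, uniformly for $s\le S$. The limit is a solution with the same
bounds.

Let $\chi$ be a cutoff with Lipschitz constant $1/R$, equal to $0$ for
$|y|\le R$ and to $1$ for $|y|\ge2R$. Summation by parts shows that
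$\sum_k\chi(2ak)(2a-\delta_k)$ has time derivative $O(1/R)$. The tails of the
energy are therefore uniformly small for $s\le S$. Consequently $\tau$ converges
in $L^2$, and $x$ and $u$ converge uniformly.

With $a$ fixed, this proves existence in $\mathcal X_a$. With $a\to0$ and nodal
samples, it proves existence in $\mathcal X_0$. Uniqueness gives convergence of
the whole family.
\end{proof}

\section{Jost solutions}\label{sec:jost}

Let $\HH=\{\re\lambda<0\}$ and $f^\sharp(\lambda)=f(\bar\lambda)^*$. On $i\R$ we
use the Poisson measure of the point $-1$. For $y\ge y'$, the matrix $\Phi(y,y')$
is entire in $\lambda$, contractive in $\HH$ and unitary on $i\R$. Moreover
\begin{equation}\label{sym}
\Phi^{-1}=e^{-\lambda(y-y')}J\Phi^\sharp J^{-1},\qquad
\det\Phi=e^{d\lambda(y-y')} .
\end{equation}
The first lemma involves only the unit vector field $\tau$, with
$\tau-\e\in L^2$.

\begin{lemma}\label{lem:jost}
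The limits
\[
X(y)=\lim_{y'\to-\infty}\Phi(y,y')I_2,\qquad
Y(y)=\lim_{y'\to+\infty}I_2^*\Phi(y',y)
\]
exist locally uniformly in $\HH$ and in $L^2(i\R)$. In both senses they depend
continuously on $\tau-\e\in L^2$. They have rank $d$ in $\HH$, and they tend to
$I_2$ and $I_2^*$ as $\lambda\uparrow0$ along the real axis, uniformly for bounded
$E$. Put
\[
Z=JY^\sharp,\qquad W=X^\sharp J^{-1},\qquad A=YX .
\]
Then $A$ is independent of $y$, and there is a scalar function
$\alpha=\alpha^\sharp$ with
\begin{gather}
A^\sharp A=\alpha,\qquad\det A^\sharp=\det A,\qquad(\det A)^2=\alpha^d,
\label{alpha}\\
XA^{-1}Y+Z(A^\sharp)^{-1}W=1\quad\text{in }\HH,\label{res}\\
Y^*Y+ZZ^*=XX^*+W^*W=1\quad\text{a.e. on }i\R .\label{unit}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi=\Phi(y,y')I_2\psi_0$ with $|\psi_0|=1$, and let
$\epsilon=|I_2^*\psi(y)-\psi_0|$. Then
$2|\re\lambda|\int_{y'}^y|\Pi\psi|^2=1-|\psi(y)|^2\le2\epsilon$. Also
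$\epsilon\le|\lambda|\int_{y'}^y(\varrho/2)^{1/2}|\Pi\psi|$, because
$I_2^*\Pi I_2=\varrho/2$. By the Cauchy--Schwarz inequality, the block
$\Phi^{22}=I_2^*\Phi I_2$ satisfies
\begin{equation}\label{tail}
\|\Phi^{22}(y,y')-1\|\le\frac{|\lambda|^2}{2|\re\lambda|}\int_{y'}^y\varrho .
\end{equation}
Since $\Phi$ is a contraction, $\|\Phi I_2-I_2\|^2$ and $\|I_2^*\Phi-I_2^*\|^2$
are at most $2\|\Phi^{22}-1\|$. On $i\R$ the corresponding squared
Hilbert--Schmidt norms equal $2\re\tr(1-\Phi^{22})$, whose Poisson integral is its
value at $-1$.

Thus (\ref{tail}) gives the existence of the limits, with errors controlled by
the tails of the energy, and hence their continuity. It also gives the limit
$\lambda\uparrow0$ and the values $X(-\infty)=I_2$, $Y(+\infty)=I_2^*$. The rank
statement follows because $\Phi$ is invertible.

By (\ref{sym}), $e^{\lambda y}YZ$ and $e^{-\lambda y}WX$ are independent of $y$,
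so they vanish. Together with $YX=A$ and $WZ=A^\sharp$, this gives (\ref{res}).
On $i\R$ the matrices $X,Y^*,Z,W^*$ are isometries, by the $L^2$ convergence, and
(\ref{unit}) follows.

The space $\mathcal V$ spanned by $1$ and the matrices $\widehat w$ is invariant
under $V\mapsto\Pi V+V\Pi$, hence under $V\mapsto\Phi^\sharp V\Phi$. It contains
$I_2I_2^*$, and its elements have scalar diagonal blocks. So
$(\Phi^{22})^\sharp\Phi^{22}$ is scalar. Jacobi's formula for complementary minors
and (\ref{sym}) give $\det(\Phi^{22})^\sharp=\det\Phi^{22}$. In the limit we
obtain (\ref{alpha}).
\end{proof}

The next lemma recovers the curve from $Z$.

\begin{lemma}\label{lem:exp}
As $\lambda\uparrow0$, uniformly in $y$ and for bounded $\|u\|_2+E$,
\begin{equation}\label{expand}
Z(y)=I_1+\frac\lambda2\begin{pmatrix}x(y)-y\\ \gamma(u(y))\end{pmatrix}
+O(|\lambda|^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
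Put $\lambda=-\kappa$ and
$\mathcal K\phi(y)=\int_y^\infty e^{-\kappa(y'-y)}\phi(y')dy'$. The equation
$Z_y=\lambda(\Pi-1)Z$ gives, for the two blocks of $Z$,
\[
Z^1=1+\frac\lambda2\int_y^\infty\big(\varrho Z^1-\gamma(u_y)Z^2\big),\qquad
Z^2=\frac\kappa2\mathcal K\big[\gamma(u_y)+\gamma(u_y)(Z^1-1)+\varrho Z^2\big].
\]
By (\ref{tail}), $Z^1-1=O(\kappa)$ and $Z^2=O(\kappa^{1/2})$ uniformly. The norm
of $\mathcal K$ is at most $\kappa^{-1}$ on $L^2$, at most $\kappa^{-1/2}$ from
$L^1$ to $L^2$ and from $L^2$ to $L^\infty$, and at most $1$ from $L^1$ to
$L^\infty$. Since $\mathcal Ku_y=-u+\kappa\mathcal Ku$, we get
$Z^2=-\frac\kappa2\gamma(u)+O(\kappa^{3/2})$ and $\|Z^2\|_2=O(\kappa)$. The
first equation now gives $Z^1=1+\frac\lambda2(x-y)+O(\kappa^2)$.
\end{proof}

Now consider a lattice solution. By (\ref{lax}), the equations
$\Psi_{k+1}=L_k\Psi_k$ and $\partial_s\Psi_k=M_k\Psi_k$ have a common solution
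with $\Psi_0(0)=1$. The matrices $\Psi^{\pm1}$ are analytic off
$(\pi i/a)\mathbb Z$ and unitary on $i\R$. As $k\to\pm\infty$, the propagator of
$M_k$ over $[0,s]$ tends to $\operatorname{diag}(e^{\mu_as},1)$ by dominated
convergence.

Let $y$ be a node, let $F=e^{\lambda y+\mu_as}$, and mark values at $(0,0)$ by a
subscript $0$. From the definitions of $X,Y$ and the symmetry
$\Psi^{-1}=F^{-1}J\Psi^\sharp J^{-1}$ we obtain, at $(y,s)$,
\begin{equation}\label{transport}
X=\Psi X_0,\qquad Y\Psi=Y_0,\qquad FZ=\Psi Z_0,\qquad W\Psi=FW_0 .
\end{equation}
In particular $A$ and $\alpha$ are conserved. With (\ref{res}) and (\ref{unit}),
this gives
\begin{gather}
\Psi=XA^{-1}Y_0+FZ(A^\sharp)^{-1}W_0,\qquad
\Psi^{-1}=X_0A^{-1}Y+F^{-1}Z_0(A^\sharp)^{-1}W\quad\text{in }\HH,\label{inside}\\
X=Y^*A+FZ\,Z_0^*X_0,\qquad Y=AX^*+Y_0W_0^*\,F^{-1}W\quad\text{a.e. on }i\R .
\label{axis}
\end{gather}

\section{Convergence for all times}\label{sec:all}

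Fix a solution $r$ of the continuous equation. Its function $\alpha$ is bounded,
analytic and not identically zero in $\HH$. It is therefore the product of a
Blaschke product, a singular inner function and an outer function. We assume:
\begin{quote}
(S) The singular measure of $\alpha$ on $i\R\cup\{\infty\}$ has no atoms. The
zeros of $\alpha$ in $\HH$ are finite in number and simple, and two of them have
the same modulus only if they are complex conjugate.
\end{quote}
No further smoothness or decay is required, and $\alpha$ may vanish on $i\R$.
Since $\alpha=A^*A\ge0$ on the negative real axis, the zeros form nonreal pairs
$\lambda_j,\bar\lambda_j$, $j=1,\dots,N$, with $N\ge0$.

\begin{remark}
Condition (S) holds with $N=0$ whenever the initial tangent is absolutely
continuous and $\vartheta=\int|\tau_y|dy<\pi$. This is a bound of Klaus--Shaw
type \cite{KS}. For a unit vector $\psi_0$, put $p=|\Pi X\psi_0|$ and
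$q=|(1-\Pi)X\psi_0|$. Then $p_y\le\frac12|\tau_y|q$ and
$q_y\ge-\frac12|\tau_y|p$, with $(p,q)=(0,1)$ at $-\infty$. With
$\theta=\frac12\int_{-\infty}^y|\tau_y|$, we get first $p/q\le\tan\theta$ and then
$q\ge\cos\theta$. So $\|A^{-1}\|\le1/\cos(\vartheta/2)$, and $\alpha$ is outer.
\end{remark}

Let $r^a$ be lattice solutions with $r^a(0)\to r(0)$. By Lemma~\ref{lem:jost} and
Hurwitz's theorem, $\alpha^a$ has a simple zero $\lambda_j^a\to\lambda_j$. We
assume nothing about its other zeros. Define
\begin{gather*}
c_j=-|\lambda_j|^{-2},\qquad\beta_j=2|\re\lambda_j^{-1}|,\qquad
F_j=e^{\lambda_jy+s/\lambda_j},\qquad
F_j^a=e^{\lambda_j^ay+\mu_a(\lambda_j^a)s},\\
\eta_j^a=c_j(\lambda_j^a-\lambda_j)+\mu_a(\lambda_j^a)-1/\lambda_j .
\end{gather*}
For a nonzero $v_j\in\C^n$ with $v_j\cdot v_j=0$, put
\begin{equation}\label{profile}
R_j(f)=\frac{2\beta_j}{1+|fv_j|^2}\Big(|fv_j|^2,\ \sqrt2\,\re(fv_j)\Big)
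\in\R^{1+n}.
\end{equation}
The curve $(y,0)+R_j(F_j)$ is a one-soliton, moving with velocity $c_j$ in the
variable $y$. The map $R_j$ is continuous and injective on the Riemann sphere,
since the real and imaginary parts of $v_j$ are independent. We have
\begin{equation}\label{drift}
|F_j|=e^{(y-c_js)\re\lambda_j},\qquad
F_j^a/F_j=e^{(\lambda_j^a-\lambda_j)(y-c_js)+s\eta_j^a},\qquad\eta_j^a\to0 .
\end{equation}
It follows that $R_j(F^a_j)-R_j(F_j)\to0$ uniformly on any range of times on which
$s\eta_j^a\to0$ uniformly. Indeed, if $y-c_js$ is bounded then $F_j^a/F_j\to1$,
and if it is large then $F_j^a$ and $F_j$ are both near $0$ or both near $\infty$.

\begin{theorem}\label{th:error}
Assume (S). There are nonzero null vectors $v_1,\dots,v_N$, depending only on
$r(0)$, such that for every family of lattice solutions with $r^a(0)\to r(0)$,
\begin{equation}\label{main}
\lim_{a\to0}\ \sup_{y\in\R,\ s\ge0}
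\Big|r^a-r-\sum_{j=1}^N\big(R_j(F_j^a)-R_j(F_j)\big)\Big|=0 .
\end{equation}
In particular, if $N=0$, then $r^a\to r$ uniformly on $\R\times[0,\infty)$.
\end{theorem}

An \emph{admissible sequence} of velocity $c\in[-\infty,\infty]$ consists of
lattice solutions $r^{a_m}$ with $a_m\to0$ and $r^{a_m}(0)\to r(0)$, times
$s_m\to\infty$, and nodes $y_m$ with $y_m/s_m\to c$. The theorem rests on the
following statement.

\begin{proposition}\label{prop}
Assume (S). There are nonzero null vectors $v_j$ and a real function $\Xi$ such
that, along every admissible sequence of velocity $c$,
\[
H^a:=r^a-(y,0)-\sum_jR_j(F_j^a)\longrightarrow(\Xi(c),0).
\]
\end{proposition}

We use the canonical factorization of functions of bounded type
\cite[Ch.~II]{Garnett}. A nonzero quotient of bounded analytic functions is an
outer function times a quotient of coprime inner functions. Call it
\emph{regular} on a Borel set $\Lambda\subset\overline\HH\cup\{\infty\}$ if its
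inner denominator has no zeros and no singular mass in $\Lambda$. The zero
function is regular, and matrices are treated entrywise. The following facts are
standard.
\begin{enumerate}
\item[(a)] The functions regular on $\Lambda$ form a ring containing $H^\infty$.
\item[(b)] A function of bounded type that is locally bounded on a relatively
open subset of $\overline\HH$ is regular there.
\item[(c)] A function that is regular everywhere and has bounded boundary values
is bounded (Smirnov's theorem).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop}]
Write $X_m,Y_m,Z_m,W_m,\Psi_m$ and $F_{(m)}$ for the quantities of
Section~\ref{sec:jost} at $(y_m,s_m)$. By Lemma~\ref{lem:jost}, the data $A$ and
$X_0,\dots,W_0$ of the $m$th solution converge to those of $r(0)$. From now on
these symbols denote the limits.

Pass to a subsequence along which $X_m,Y_m,Z_m$ converge locally uniformly to
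$X,Y,Z$, and $r^{a_m}(y_m,s_m)-(y_m,0)\to(\xi,u_\infty)$. If $c=c_j$, assume also
that $F_j^{a_m}(y_m,s_m)\to f\in\C\cup\{\infty\}$. The boundary values converge
weakly-$*$, and $YX=A$. By Theorem~\ref{th:bounded} and Lemma~\ref{lem:exp},
\begin{equation}\label{limexp}
Z=I_1+\frac\lambda2\begin{pmatrix}\xi\\ \gamma(u_\infty)\end{pmatrix}
+O(|\lambda|^{3/2}),\qquad\lambda\uparrow0 .
\end{equation}
It suffices to identify the limit of $H^a$ along all such subsequences.

\emph{Step 1: boundary relations.} Let
\[
\mathcal O_\pm=\{\lambda:\ \re\lambda\le0,\ \lambda\ne0,\ \pm(c+|\lambda|^{-2})>0\},
\qquad\Gamma_\pm=\mathcal O_\pm\cap i\R .
\]
We have $\mu_a\to1/\lambda$ locally uniformly in $\C\setminus\{0\}$, and
$\re\mu_a=0$ on $i\R$. Hence $\re\mu_a/\re\lambda\to|\lambda|^{-2}$ locally
uniformly. On compact subsets of $\mathcal O_\pm$ we therefore have
$|F_{(m)}|^{\pm1}\le1$ for large $m$, and $F_{(m)}^{\pm1}\to0$ off the axis.

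Let $\chi$ be a smooth function with compact support in $\mathcal O_+$. By Stokes'
formula, $\int_{i\R}\chi F_{(m)}Z_m\,d\lambda$ is a constant multiple of
$\iint_\HH(\bar\partial\chi)F_{(m)}Z_m$, which tends to zero. So $F_{(m)}Z_m\to0$
weakly on $\Gamma_+$. Likewise $F_{(m)}^{-1}W_m\to0$ weakly on $\Gamma_-$. In
(\ref{axis}) the factors that belong to the initial state converge strongly. We
conclude that
\begin{equation}\label{limaxis}
X=Y^*A\ \text{ on }\Gamma_+,\qquad Y=AX^*\ \text{ on }\Gamma_- .
\end{equation}

\emph{Step 2: regularity.} We claim that $XA^{-1}$ is regular on $\mathcal O_+$
and $A^{-1}Y$ is regular on $\mathcal O_-$.

By (\ref{alpha}) and (\ref{inside}), $\|\Psi_m\|\le2/|\alpha^{a_m}|$ locally in
$\mathcal O_+\cap\HH$ for large $m$. The function $\log^+\|\Psi_m\|$ vanishes on
$i\R$, so its extension by zero across the axis is subharmonic. The nonnegative
superharmonic functions $-\log|\alpha^{a_m}|$ stay bounded at a fixed point of
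$\HH$, so their area integrals over bounded sets stay bounded. By the mean value
inequality, $\Psi_m$ is locally bounded in $\mathcal O_+$, up to the axis and
uniformly in $m$. Its limit $XA^{-1}Y_0$ is therefore locally bounded in
$\mathcal O_+$.

Let $\Phi_0$ be the transfer matrix of $r(0)$, and put
$N_{y'}=Y_0\Phi_0(0,y')I_2$. This is contractive in $\HH$ and tends to $1$ as
$y'\to+\infty$. By (b), $XA^{-1}\det N_{y'}$ is regular on $\mathcal O_+$. For an
entry of $XA^{-1}$, the part of its inner denominator carried by $\mathcal O_+$
thus divides every $\det N_{y'}$. Its modulus at $-1$ is at least
$|\det N_{y'}(-1)|\to1$, so it is constant. The same argument with $\Psi_m^{-1}$
and $I_2^*\Phi_0(y',0)X_0$, $y'\to-\infty$, proves the second claim.

The complement of $\mathcal O_+\cup\mathcal O_-$ meets $i\R\cup\{\infty\}$ in
finitely many points. By (S), $A^{-1}=A^\sharp/\alpha$ is regular on this
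complement, except for simple poles at $\lambda_j,\bar\lambda_j$ when $c=c_j$.

In that case take residues in (\ref{inside}) at $\lambda_j^{a_m}$, and recall that
$X_0$ and $Y_0$ have full rank. In the limit we obtain, at $\lambda_j$,
\begin{equation}\label{residue}
X\Res A^{-1}=fZC\quad(f\ne\infty),\qquad(\Res A^{-1})Y=0\quad(f=\infty).
\end{equation}
By (\ref{res}), the matrix $C$ is the one defined by $X_0\Res A^{-1}=Z_0C$. It has
the rank of $\Res A^{-1}=A^\sharp(\lambda_j)/\alpha'(\lambda_j)$. Since
$\det A^\sharp=\det A$ vanishes at $\lambda_j$, the matrix $C$ is singular and
nonzero. The same holds at $\bar\lambda_j$, with $\bar f$ in place of $f$.

\emph{Step 3: away from the solitons.} Suppose that $c$ is none of the $c_j$, or
that $f\in\{0,\infty\}$. Let $\Lambda_-$ be $\mathcal O_-$, with
$\lambda_j,\bar\lambda_j$ added if $f=\infty$, and let $\Lambda_+$ be its
complement. Then $XA^{-1}$ is regular on $\Lambda_+$ and $A^{-1}Y$ is regular on
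$\Lambda_-$. So $G=XA^{-1}Y$ is regular everywhere.

By (\ref{limaxis}), the boundary values of $G$ are $Y^*Y$ or $XX^*$. By (c), $G$
is bounded. Being Hermitian on the boundary, it is constant, and the limit
$\lambda\uparrow0$ gives $G=I_2I_2^*$. Since $YG=Y$ and $GX=X$, we have
\[
Y=hI_2^*,\qquad X=I_2g,\qquad A=hg
\]
with contractive analytic $h$ and $g$. Here $h$ is unitary on $\Gamma_+$ and
$h^{-1}=I_2^*XA^{-1}$ is regular on $\Lambda_+$. Similarly $g$ is unitary on
$\Gamma_-$ and $g^{-1}$ is regular on $\Lambda_-$.

Now $Z=I_1h^\sharp$, so (\ref{limexp}) gives $u_\infty=0$ and
$\det h=1+d\xi\lambda/2+o(\lambda)$. The function $\det h$ has modulus $1$ on
$\Gamma_+$ and $|\det A|$ on $\Gamma_-$, and its inner factor is the part of that
of $\det A$ carried by $\Lambda_-$. Thus $\det h$, and with it $\xi$, is
determined by $c$ and $\Lambda_-$. This settles the case $c\ne c_1,\dots,c_N$,
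because each $F_j^a$ then tends to $0$ or $\infty$ according to the sign of
$c-c_j$.

For $c=c_j$, let $\xi^0$ be the value of $\xi$ when $f=0$. Passing to $f=\infty$
multiplies $\det h$ by
\[
\Big(\frac{(1-\lambda/\lambda_j)(1-\lambda/\bar\lambda_j)}
{(1+\lambda/\lambda_j)(1+\lambda/\bar\lambda_j)}\Big)^{d/2}
=1+d\beta_j\lambda+O(\lambda^2).
\]
Hence, for $f=0$ and $f=\infty$,
\begin{equation}\label{goal}
(\xi,u_\infty)=(\xi^0,0)+R_j(f).
\end{equation}
It remains to prove (\ref{goal}) for the other values of $f$.

\emph{Step 4: on a soliton.} First, every $f\in\C$ occurs. The numbers $\lambda_j$
and $1/\lambda_j$ are independent over $\R$. So we can solve
$\lambda_jy_m+s_m/\lambda_j=\log f\pm2\pi im$, with the sign that makes
$s_m\to+\infty$, and with $-\sqrt m$ in place of $\log f$ if $f=0$. We then take
nodal samples with $a_m$ small enough and round $y_m$ to a node.

Fix once and for all the factors $h,g$ given by one sequence with $c=c_j$ and
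$f=0$. For any sequence with $c=c_j$ and finite $f$, put
\[
\tilde Y=h^{-1}Y=gA^{-1}Y,\qquad \tilde X=Xg^{-1}=XA^{-1}h,\qquad
\tilde Z=J\tilde Y^\sharp=Z(h^\sharp)^{-1}.
\]
By Steps 2 and 3, $\tilde Y$ is regular everywhere, and so is $\tilde X$ except
for at most simple poles at $\lambda_j,\bar\lambda_j$. By (\ref{limaxis}) and the
unitarity of $h$ on $\Gamma_+$ and of $g$ on $\Gamma_-$, we have
\[
\tilde X(\lambda)=\tilde Y(\lambda)^*=J^{-1}\tilde Z(-\lambda)
\quad\text{a.e. on }i\R,
\]
and these boundary values are contractions. By (c) and the theorems of Morera and
Liouville, $\tilde X(\lambda)$ and $J^{-1}\tilde Z(-\lambda)$ join into one
rational function. It is bounded at infinity and equals $I_2$ at $\lambda=0$.

Use the variable $\nu=1/\lambda$, with $\nu_1=1/\lambda_j$ and
$\nu_2=\bar\nu_1$. Let $\tilde Z^1_i,\tilde Z^2_i$ be the blocks of $\tilde Z$ at
$\nu_i$. By (\ref{residue}), the partial fraction expansion reads
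\begin{equation}\label{system}
\tilde Z^1=1-\sum_{i=1}^2\frac{\tilde Z_i^2K_i}{\nu+\nu_i},\qquad
\tilde Z^2=\sum_{i=1}^2\frac{\tilde Z_i^1K_i}{\nu+\nu_i},\qquad
K_1=f\tilde C_1,\quad K_2=\bar f\tilde C_2 .
\end{equation}
Here $\tilde C_i=-\nu_i^2h^\sharp Ch$, evaluated at $\nu_i$. These matrices are
singular, nonzero and independent of the sequence. Comparison with (\ref{limexp})
gives
\begin{equation}\label{recover}
\gamma(u_\infty)=2\sum_i\tilde Z_i^1K_i,\qquad
\xi-\xi^0=-2\sum_i\tilde Z_i^2K_i .
\end{equation}

For small $f$, Eqs.~(\ref{system}) and (\ref{recover}) give
$\gamma(u_\infty)=2(f\tilde C_1+\bar f\tilde C_2)+O(|f|^3)$. Since every $f$
occurs and $u_\infty\in\R^n$, the linear term lies in $\gamma(\R^n)$ for all $f$.
So there is $v_j\in\C^n$ with
\[
\tilde C_1=\frac{\beta_j}{\sqrt2}\gamma(v_j),\qquad
\tilde C_2=\frac{\beta_j}{\sqrt2}\gamma(\bar v_j).
\]
As $\tilde C_1$ is singular and nonzero, $v_j$ is a nonzero null vector.

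For arbitrary finite $f$ we now have $K_1^2=K_2^2=0$,
$K_1K_2+K_2K_1=\beta_j^2|fv_j|^2$ and $\nu_1+\nu_2=-\beta_j$. Evaluating
(\ref{system}) at $\nu_1$ and $\nu_2$ gives
\[
\tilde Z_1^1K_1=K_1+\tilde Z_2^2K_2K_1/\beta_j,\qquad
\tilde Z_2^2K_2=-\tilde Z_1^1K_1K_2/\beta_j .
\]
Hence $\tilde Z_1^1K_1=K_1/(1+|fv_j|^2)$, and the same relations hold with the
lower indices exchanged. Substitution in (\ref{recover}) gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:error}]
Let $H^0=r-(y,0)-\sum_jR_j(F_j)$. The expression in (\ref{main}) is $H^a-H^0$. By
Theorem~\ref{th:bounded} and (\ref{drift}), it tends to zero uniformly on bounded
time intervals. If (\ref{main}) fails, there are $a_m\to0$, $s_m\to\infty$ and
$y_m$ with $y_m/s_m\to c$ and $|H^{a_m}-H^0|(y_m,s_m)\ge\epsilon>0$.

For each $m$, choose $a_m'<a_m$ so small that $|H^{a'_m}-H^0|<1/m$ at time $s_m$.
The functions $H^a$ are uniformly Lipschitz in $y$, so we may round $y_m$ to a
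node of either mesh. By Proposition~\ref{prop}, both $H^{a_m}$ and $H^{a_m'}$ tend
to $(\Xi(c),0)$ at $(y_m,s_m)$. This is a contradiction.
\end{proof}

The error formula determines exactly how long the scheme converges.

\begin{theorem}\label{th:horizon}
Assume (S), let $r^a(0)\to r(0)$, and let $S_a\in(0,\infty]$. Then
\[
\lim_{a\to0}\ \sup_{y\in\R,\ 0\le s<S_a}|r^a-r|=0
\]
if and only if $S_a|\eta_j^a|\to0$ for every $j$, with the convention
$\infty\cdot0=0$.
\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{drift}) and (\ref{main}). Conversely, suppose that
$S_a|\eta_j^a|>\epsilon$ along a sequence, with $0<\epsilon<1$. Take
$s=\epsilon/|\eta_j^a|\to\infty$ and $y=c_js$. Along a subsequence, $F_j\to f$ and
$F_j^a\to fe^\omega$, with $|f|=1$ and $|\omega|=\epsilon$. The other terms of the
sum in (\ref{main}) tend to zero, because the velocities are distinct. The error
therefore tends to $R_j(fe^\omega)-R_j(f)\ne0$.
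\end{proof}

\begin{remark}
Suppose that initially $\inf x_y>0$ and $\tau_y\in L^1\cap L^2$. Under (S), nodal
samples then converge uniformly up to any time $S_a=o(a^{-2})$. To see this, let
$\lambda$ range over a compact subset of $\HH$. Replacing $\tau$ by $\bar\tau$
changes the transfer matrix of a cell by $O(a^2\int_{\rm cell}|\tau_y|)$.
Replacing $\bar\tau$ by $\tau^a$ changes it by
$O(\int_{\rm cell}(1-|\bar\tau|^2))$. All factors are contractions, so the errors
add up to $O(a^2)$. Hence $\lambda_j^a-\lambda_j$ and $\eta_j^a$ are $O(a^2)$.
\end{remark}

The drift can be removed altogether by adjusting the initial data.

\begin{theorem}\label{th:tuning}
Assume (S). There are lattice states $r^a(0)\to r(0)$ for which
\[
\lim_{a\to0}\ \sup_{y\in\R,\ s\ge0}|r^a(y,s)-r(y,s)|=0 .
\]
They can be obtained from any family converging to $r(0)$ by rotating the edges in
a fixed bounded interval through angles that tend to zero.
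\end{theorem}

\begin{proof}
The derivative of $c_j\lambda+1/\lambda$ at $\lambda_j$ is
$\beta_j/\lambda_j\ne0$. For small $a$, the equation
\begin{equation}\label{tuned}
c_j\lambda+\mu_a(\lambda)=c_j\lambda_j+1/\lambda_j
\end{equation}
therefore has a root $\lambda_j^*(a)\to\lambda_j$. By Theorem~\ref{th:horizon}, it
suffices to arrange that $\lambda_j^a=\lambda_j^*(a)$ for all $j$.

For continuous, compactly supported $\omega:\R\to\mathfrak{so}(n+1)$, replace the
initial tangent $\tau$ by $e^{\omega}\tau$. Let
$\mathcal F(\omega)\in\C^N\times\R^n$ consist of the perturbed zeros
$\lambda_1,\dots,\lambda_N$ and the integral of the change in $u_y$. We show that
the differential of $\mathcal F$ at $0$ is onto.

Number all the zeros $\lambda_1,\dots,\lambda_{2N}$. For the state $r(0)$, put
$G_j(y)=X(y)(\Res A^{-1})Y(y)$ at $\lambda_j$. This matrix is bounded and satisfies
$\partial_yG_j=\frac12\lambda_j[\widehat\tau,G_j]$. It equals
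$e^{\lambda_jy}ZCY$, so it tends to zero as $y\to+\infty$. We have
$\delta A=\frac\lambda2\int Y\,\widehat{\delta\tau}\,X\,dy$. Taking the residue of
$\delta\log\det A$ gives
\[
\delta\lambda_j=-\frac{\lambda_j}{d}\int\tr(G_j\,\widehat{\delta\tau})\,dy .
\]
Furthermore $\partial_y(Y\partial_\lambda X)=Y\Pi X$, and $Y\partial_\lambda X$
tends to $0$ at $-\infty$ and to $A'$ at $+\infty$. Hence
$\int\tr(G_j\Pi)dy=\Res\tr(A^{-1}A')=d/2$. As $\tr G_j=0$, the function
$\tr(G_j\widehat\tau)$ does not vanish identically.

Let $\mathcal V_1=\{\widehat w:w\in\C^{1+n}\}$ and
$\mathcal V_2=[\mathcal V_1,\mathcal V_1]$. They are orthogonal for the
Hilbert--Schmidt product, since $J$ anticommutes with the first and commutes with
the second. The self-adjoint map $[\widehat\tau,\cdot\,]$ sends each into the
other. So the projections $G_j^1,G_j^2$ of $G_j$ onto these spaces satisfy
\begin{equation}\label{pair}
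\partial_yG_j^1=\tfrac12\lambda_j[\widehat\tau,G_j^2],\qquad
\partial_yG_j^2=\tfrac12\lambda_j[\widehat\tau,G_j^1],\qquad G_j^1\not\equiv0 .
\end{equation}

Suppose the differential is not onto. Then there are $\kappa_j\in\C$ and
$w=(0,w')$, not all zero, such that $\sum_j\kappa_jG_j^1+\widehat w$ is a multiple
of $\widehat\tau$ almost everywhere. By (\ref{pair}),
\[
2\sum_j\kappa_j\lambda_j^{-1}G_j^2+[\widehat r,\widehat w]
\]
is constant in $y$. Since $x$ is unbounded while $u$ and $G_j$ are bounded, $w=0$.
Letting $y\to+\infty$ gives $\sum_j\kappa_j\lambda_j^{-1}G_j^2=0$. Repeated use of
(\ref{pair}) and of the decay at $+\infty$ gives
$\sum_j\kappa_j\lambda_j^{-2l}G_j^1=0$ for all $l\ge1$. The numbers $\lambda_j^2$
are distinct, so all $\kappa_j$ vanish. This contradiction proves surjectivity.

Choose $\omega_1,\dots,\omega_{2N+n}$ such that
$\mathcal F^0(\theta)=\mathcal F(\sum_i\theta_i\omega_i)$ has an invertible
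differential $\mathcal D$ at $\theta=0$. Define $\mathcal F^a(\theta)$ in the same
way from the given lattice states, freezing each $\omega_i$ at the left end of each
cell. By Lemma~\ref{lem:jost}, $\mathcal F^a$ is continuous and tends to
$\mathcal F^0$ uniformly near $0$. For each small $\epsilon$ and all sufficiently
small $a$, the map
\[
\theta\longmapsto\theta-\mathcal D^{-1}\big(\mathcal F^a(\theta)
-(\lambda_1^*(a),\dots,\lambda_N^*(a),0)\big)
\]
sends the ball $|\theta|\le\epsilon$ into itself. Brouwer's theorem gives fixed
points $\theta_a\to0$.

The last component of $\mathcal F^a(\theta_a)$ vanishes, so $u^a$ is unchanged
outside a fixed interval. The rotated polygons thus lie in $\mathcal X_a$, converge
to $r(0)$, and have the required zeros.
\end{proof}

\section{Fully discrete analogue}\label{sec:full}

Let $2b$ be the time step and $\ell=2/b$. For states $r,r^+\in\mathcal X_a$ at
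consecutive times, put $\tilde r=(x^++\ell,-u^+)$. The scheme is the following
rule:
\begin{quote}
$\tilde r_k$ is the mirror image of $r_{k+1}$ in the perpendicular bisector of
$r_k$ and $\tilde r_{k+1}$.
\end{quote}
It is explicit when swept from right to left. The map $r\mapsto\tilde r$ is the
known discrete Darboux, or bicycle, transformation \cite{PSW,TaTs}. We claim no
novelty for the scheme itself, and we have not checked whether it coincides with
the one derived by the bilinear method in \cite{Hori}.

Put $\zeta_k=\tilde r_k-r_k$ and $D_k=\tilde r_{k+1}-r_k$. The map
$w\mapsto2(w\cdot D_k)D_k/|D_k|^2-w$ sends $r_{k+1}-r_k$ to
$\tilde r_{k+1}-\tilde r_k$, and $\zeta_{k+1}$ to $\zeta_k$. Since
$\zeta_k\to\ell\e$ as $k\to+\infty$, we have $|\zeta_k|=\ell$. In components,
\begin{equation}\label{full}
\tau_k^+-\tau_k=\Omega\Big(\frac{u_{k+1}^++u_k}{\ell+x_{k+1}^+-x_k}\Big)
(\tau_k^++\tau_k),\qquad
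|u_k^++u_k|^2=\epsilon_k(2\ell-\epsilon_k),
\end{equation}
where $\epsilon_k=x_k-x_k^+$. The first equation discretizes (\ref{ode}).

\begin{theorem}\label{th:full}
Let $b=b(a)>0$ tend to zero in any way, and let $r^a(0)\to r(0)$. For small $a$ the
scheme has a unique solution at the times $s=0,2b,4b,\dots$. At these times, the
convergence statement of Theorem~\ref{th:bounded} and
Theorems~\ref{th:error}--\ref{th:tuning} hold, with $\mu_a$ replaced by
\[
\mu_{a,b}=b^{-1}\operatorname{artanh}(b\mu_a).
\]
\end{theorem}

\begin{proof}
We may assume $\ell\ge2(E+2a)$. For an edge $2a\e$, the map
$\zeta_{k+1}\mapsto\zeta_k$ of the sphere has derivative $(1-ab)/(1+ab)$ at
$\ell\e$. For large $k$ these maps are therefore uniform contractions near
$\ell\e$, which proves uniqueness.

For data that are trivial for $k\ge K$, sweep from $\zeta_K=\ell\e$. We have
$\epsilon_k\ge0$ and $0\le x_k-2ak\le E$. So the sum of $\epsilon_k$ over all time
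steps is at most $E$. By (\ref{full}), $\ell\epsilon_k\le|u_k+u_k^+|^2$.

The quadrilateral $(P_1,\dots,P_4)=(r_k,r_{k+1},\tilde r_{k+1},\tilde r_k)$ has
parallel diagonals with a common perpendicular bisector. Hence the cyclic sum
$\sum_i(|P_i|^2+|P_{i+1}|^2)(P_{i+1}-P_i)$ vanishes. Its first component says that
the quantity
\[
\tfrac12(x'-x)(|u|^2+|u'|^2)+\tfrac16(x'-x)^3,
\]
attached to a side from $(x,u)$ to $(x',u')$, sums to zero around the
quadrilateral. In one step, the sum of the densities in (\ref{law}) over the cells
to the right of $k$ thus increases by at most
\[
\frac{\ell^3-(\ell-\epsilon_k)^3}{6}
-\frac{(\ell-\epsilon_k)\epsilon_k(2\ell-\epsilon_k)}{4}
\le\frac{\ell\epsilon_k^2}{4}\le B\epsilon_k .
\]
So (\ref{apriori}) holds again. Pointwise limits as $K\to\infty$ give solutions for
all data, with the same bounds.

By (\ref{full}), $\|\tau^+-\tau\|_2=O(b)$, and the cut-off energy in the proof of
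Theorem~\ref{th:bounded} changes by $O(b/R)$ per step. If $u^a\to u$ locally
uniformly, the argument of $\Omega$ in (\ref{full}) is $b(u+o(1))$. The recursion
for $\tau^a$, which consists of rotations, then converges to (\ref{ode}). The
compactness argument of Theorem~\ref{th:bounded} now gives convergence on bounded
time intervals.

The map that sends $r_{k+1}-r_k$ to $\tilde r_{k+1}-\tilde r_k$ is conjugation by
$\widehat D_k$. Since $D_k=r_{k+1}-r_k+\zeta_{k+1}$, this gives
$\widehat\zeta_{k+1}\widehat\tau_k
=\widehat\e\,\widehat\tau_k^+\widehat\e\,\widehat\zeta_k$. As $L_k$ is a scalar
multiple of $\mu_a+a\widehat\tau_k$, we obtain
\[
\Theta_{k+1}L_k=L_k^+\Theta_k,\qquad
\Theta_k=\frac{b\,\widehat\e\,(\mu_a+\widehat\zeta_k/2)}{1-b\mu_a}.
\]
Let $\phi=(1+b\mu_a)/(1-b\mu_a)=e^{2b\mu_{a,b}}$. The matrix $\Theta_k$ is unitary
on $i\R$ and satisfies $\Theta_k^{-1}=\phi^{-1}J\Theta_k^\sharp J^{-1}$. It tends to
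$\operatorname{diag}(\phi,1)$ as $k\to\pm\infty$, because $\zeta_k\to\ell\e$. Hence
(\ref{transport})--(\ref{axis}) hold with $F=e^{\lambda y}\phi^{s/2b}$.

Near any compact subset of $\C\setminus\{0\}$, the functions $\Theta_k^{\pm1}$ and
$\mu_{a,b}$ are analytic for small $a$. There $\mu_{a,b}=\mu_{a,b}^\sharp$ tends to
$1/\lambda$ and is imaginary on $i\R$. These properties and the uniform bounds are
all that the proof of Proposition~\ref{prop} uses about a sequence. So the
proposition holds for fully discrete sequences, with the same $v_j$ and $\Xi$.

The proofs of Theorems~\ref{th:error}--\ref{th:tuning} now apply. In the first we
take the auxiliary mesh $a'_m$ semi-discrete, and in the second we round $s$ down
to a multiple of $2b$.
\end{proof}

\section{Two-component short pulse equation}\label{sec:two}

For $n=2$, the function $U=u_1+iu_2$ solves the complex SP equation
$U_{xt}=U+\frac12(|U|^2U_x)_x$. With $v_1=(1,-i)/\sqrt2$, formula (\ref{profile})
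becomes
\[
U=\frac{2\beta F}{1+|F|^2},\qquad x=y+\frac{2\beta|F|^2}{1+|F|^2},\qquad
\beta=2|\re p^{-1}|,\quad\re p<0 .
\]
Up to a constant phase shift, these are the one-solitons of \cite{FMO}. In the
continuous case $F=e^{py+s/p}$. On the lattice, $y=2ak$ and
$F=\big(\frac{1+ap}{1-ap}\big)^ke^{s/p}$.

If the same $p$ is used in both, then
\[
\eta^a=-\frac{a^2p^3}{3|p|^2}+O(a^4),
\]
and the two solutions differ by order one at times of order $a^{-2}$. Solving
(\ref{tuned}) shows that the lattice soliton should instead be given the parameter
\[
p^a=p-\frac{a^2p^4}{6\re p}+O(a^4).
\]
With the exact root, it has the velocity and the comoving frequency of the
continuous soliton, and it follows that soliton for all times.
Theorem~\ref{th:tuning} says that such a correction can be made for all solitons at
once, in the presence of radiation of any size.

\section{Concluding Remarks}\label{sec:end}

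We have replaced the formal continuous limit of \cite{FMO} by a convergence theorem
on the whole time half-line, for continuous and for discrete time. Under (S), the
only obstruction to uniform convergence is one complex number for each soliton, and
it can be removed through the initial data. Three questions remain open.
\begin{itemize}
\item The proof uses the positivity of the coupling. It does not cover the
indefinite couplings allowed in \cite{FMO,Hori}.
\item Multiple zeros, equal velocities, infinitely many zeros and singular atoms are
excluded by (S). For such data we have proved convergence only on bounded time
intervals.
\item The remainder in (\ref{main}) is controlled by compactness, so no rate is
obtained. One may expect an algebraic rate for smooth, localized data.
\end{itemize}

\end{document}
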